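\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Asada's theorem by signed permutations]{The congruence subgroup property for $\Aut F_2$:\\ A proof of Asada's theorem by signed permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Asada's theorem that $\Out F_2$ and $\Aut F_2$ have the congruence subgroup property. The required finite quotients of $F_2$ come from an explicit pair of permutation matrices in which one entry is changed from $1$ to $-1$. The argument needs no information about centers or centralizers in free profinite groups, and it improves the previous quantitative forms of the theorem.
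\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

Let $F=F_2$ be the free group on $x$ and $y$, and put $\Gamma=\Aut F$ and $\Delta=\Out F$. A normal subgroup $K\subset F$ of finite index determines the \emph{congruence subgroup} $\Gamma[K]$, which consists of the automorphisms that preserve $K$ and induce the identity on $F/K$. When $K$ is characteristic, we also put
$$
\Delta[K]=\Ker\bigl(\Delta\to\Out(F/K)\bigr).
$$
The congruence subgroup problem asks whether each subgroup of finite index in $\Gamma$ (resp., $\Delta$) contains some $\Gamma[K]$ (resp., $\Delta[K]$). Asada \cite{As} showed by means of anabelian geometry that the answer is yes. With $\widehat{G}$ denoting the profinite completion of $G$, his result reads as follows.

\begin{mainthm}
The natural map $\widehat{\Out F_2}\to\Out\widehat{F_2}$ is injective.
\end{mainthm}

\begin{maincor}
The natural map $\widehat{\Aut F_2}\to\Aut\widehat{F_2}$ is injective.
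\end{maincor}

Bux, Ershov and Rapinchuk \cite{BER} turned Asada's argument into group theory. Ellenberg and McReynolds \cite{EM}, building on Diaz, Donagi and Harbater \cite{DDH}, gave a topological proof of a refinement about Veech groups. The simplest earlier proof that we know is that of Ben-Ezra and Lubotzky \cite[\S2]{BL}. It computes the action of two automorphisms on a Schreier basis of a subgroup of rank five, and then on an invariant quotient of that subgroup. It also imports three results from \cite{BER}: an exactness criterion for profinite completions, the triviality of the center of $\widehat F$, and the description of the centralizer of $[x,y]$ in $\widehat F$. Its finite version relies instead on the statements about relation modules that underlie the last two.

The proof given here uses none of these results. Its only outside ingredient is Nielsen's isomorphism $\Out F\simeq GL_2(\Z)$. We first observe that it is enough to treat subgroups containing one fixed unipotent element. For such a subgroup we write down two permutation matrices and change one sign. Their commutator then has exactly two diagonal entries equal to $-1$, and following the corresponding two basis vectors finishes the proof.

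We keep from \cite{BER} and \cite{BL} the automorphisms $\alpha,\beta$ below and the use of the fact that they fix $[x,y]$. Our permutations, before the sign change, are a form of the homomorphism constructed in \cite{BL}, which in turn comes from Asada's work. Marking a point by means of an auxiliary cover is an idea of \cite{DDH} and \cite{EM}, and McReynolds' account \cite{Mc} of an argument of Thurston controls centralizers by altering one generator in a wreath product. What we add is the reduction just mentioned and the way it allows a single sign to replace the lemmas on centers and centralizers.

The note is arranged as follows. Notation and two elementary facts are collected in \S\ref{S:F}. In \S\ref{S:R} we deduce the Main Theorem and the Corollary from Proposition~\ref{P:main}, which is proved in \S\ref{S:P}. The last two sections are not needed for the proof: \S\ref{S:E} gives a quantitative version, and \S\ref{S:T} describes the geometry behind the formulas.

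\section{Facts about $GL_2(\Z)$ and signed permutations}\label{S:F}

Maps are composed from right to left. By Nielsen's theorem \cite[\S3.5]{MKS}, the action on $F/[F,F]=\Z^2$ is a surjection $\theta\colon\Gamma\to GL_2(\Z)$ with kernel $\Int F$, and we identify $\Delta$ with $GL_2(\Z)$ accordingly. Let $\Phi\subset\Gamma$ be the subgroup generated by
$$
\alpha\colon\ x\mapsto x,\ \ y\mapsto yx^2
\qquad\text{and}\qquad
\beta\colon\ x\mapsto xy^2,\ \ y\mapsto y .
$$
Both generators, and hence all elements of $\Phi$, fix $c=xyx^{-1}y^{-1}$. Put
$$
a=\theta(\alpha)=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
b=\theta(\beta)=\begin{pmatrix}1&0\\2&1\end{pmatrix},
$$
and let $GL_2(\Z,m)$ be the kernel of reduction modulo $m$.

\begin{lemma}[Sanov \cite{Sa}]\label{L:S}
The group $\theta(\Phi)$ contains $GL_2(\Z,4)$.
\end{lemma}

\begin{proof}
The matrices in $SL_2(\Z)$ with diagonal entries $\equiv1\pmod 4$ and even off-diagonal entries form a group containing $a$, $b$ and $GL_2(\Z,4)$. Take such a matrix, with first column $(r,s)$. If $s\neq0$, left multiplication by one of $a^{\pm1},b^{\pm1}$ decreases $|r|+|s|$. If $s=0$, the matrix is a power of $a$.
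\end{proof}

For a finite set $\Omega$, let $W(\Omega)$ be the finite group of signed permutation matrices. Its elements $M$ act on the basis vectors $e_\omega$, $\omega\in\Omega$, by $Me_\omega=\pm e_{\overline M\omega}$, where $M\mapsto\overline M$ is a homomorphism to $\Sym(\Omega)$. We regard $\Sym(\Omega)$ as the subgroup of $W(\Omega)$ in which all signs are $+$. Let $D_\omega$ be the diagonal matrix that changes the sign of $e_\omega$ only, and put
$$
\Neg(T)=\{\omega\in\Omega \mid Te_\omega=-e_\omega\}\qquad\text{for } T\in W(\Omega).
$$
If $MT=TM$ and $Te_\omega=-e_\omega$, then $TMe_\omega=-Me_\omega$. Thus
\begin{equation}\label{E:neg}
\text{if $M\in W(\Omega)$ commutes with $T$, then $\overline M$ preserves $\Neg(T)$.}
\end{equation}

\section{Some reductions}\label{S:R}

Let $K_r$ be the intersection of all subgroups of index at most $r$ in $F$. It is characteristic of finite index, and its closure in $\widehat F$ is also characteristic. So the map $\widehat\Delta\to\Out(F/K_r)$ factors through $\Out\widehat F$, and the kernel of $\widehat\Delta\to\Out\widehat F$ lies in the closure of every $\Delta[K_r]$. The Main Theorem therefore follows once we show that each normal subgroup of finite index in $\Delta$ contains some $\Delta[K_r]$. The same applies to the Corollary, with $\Gamma$ in place of $\Delta$.

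\begin{prop}\label{P:main}
Let $H\subset\Phi$ be a subgroup of finite index that contains $\beta$. There are a set $\Omega$ with $4[\Phi:H]$ elements and a homomorphism $\rho\colon F\to W(\Omega)$ with the following property: if $\sigma\in\Phi$ and $\rho\circ\sigma$ is conjugate to $\rho$ under $W(\Omega)$, then $\sigma\in H$.
\end{prop}

\begin{proof}[Proof of the Main Theorem]
Let $N$ be a normal subgroup of index $n$ in $\Delta=GL_2(\Z)$. Put $N_0=N\cap GL_2(\Z,4n)$, and let $\rho$ be given by Proposition~\ref{P:main} for the subgroup
$$
H=\{\sigma\in\Phi\mid\theta(\sigma)\in N_0\la b\ra\}.
$$
Choose $r$ such that $K_r\subset\Ker\rho\cap F^{4n}[F,F]$, and let $g\in\Delta[K_r]$. Then $g\equiv1\pmod{4n}$, so $g=\theta(\sigma)$ for some $\sigma\in\Phi$ by Lemma~\ref{L:S}. Since $\sigma$ induces an inner automorphism of $F/K_r$, the homomorphism $\rho\circ\sigma$ is conjugate to $\rho$. Hence $\sigma\in H$, that is, $g\in N_0b^k$ for some $k$. Reducing modulo $4n$ shows that $4n$ divides $2k$. So $b^k\in N$, and $g\in N$.
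\end{proof}

\begin{proof}[Proof of the Corollary]
Let $N$ be a normal subgroup of index $n$ in $\Gamma$. The subgroup $L=\{f\in F^n[F,F]\mid \Int f\in N\}$ is normal of finite index in $F$ and contains $x^n$ and $y^n$. Comparing exponent sums modulo $n$ gives $L\la x\ra\cap L\la y\ra=L$.

Let $X,Y$ be the permutations by which $x,y$ act on the cosets of $L\la x\ra$, and let $o$ be the trivial coset. Define $\rho_x$ on $F$ by $x\mapsto D_oX$, $y\mapsto Y$. Then $\Neg(\rho_x(x))=\{o\}$, so by (\ref{E:neg}) every $f$ that is central modulo $\Ker\rho_x$ lies in $L\la x\ra$. Define $\rho_y$ symmetrically, and choose $s$ with $K_s\subset\Ker\rho_x\cap\Ker\rho_y$. If $\Int f\in\Gamma[K_s]$, then $f\in L\la x\ra\cap L\la y\ra=L$, and so $\Int f\in N$.

We conclude as in \cite[Remark 5.3(3)]{BER}. By the preceding proof, the image of $N\cap\Gamma[K_s]$ in $\Delta$ contains $\Delta[K_r]$ for some $r\geqslant s$. Any $\tau\in\Gamma[K_r]$ can then be written as $\tau'\cdot\Int f$ with $\tau'\in N\cap\Gamma[K_s]$. It follows that $\Int f\in\Gamma[K_s]$, whence $\tau\in N$.
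\end{proof}

\section{Proof of Proposition \ref{P:main}}\label{S:P}

Let $Q=\Phi/H$ and let $o\in Q$ be the trivial coset, so that $\beta o=o$. Define four permutations of $\Omega=\{0,1\}\times\{0,1\}\times Q$ by
\begin{align*}
X(0,j,q)&=(1,j,q), & Y(i,0,q)&=(i,1,q),\\
X(1,j,q)&=(0,j,\alpha^{1-2j}q), & Y(i,1,q)&=(i,0,\beta^{1-2i}q),\\
A(i,j,q)&=(i,j,\alpha^{j}q), & B(i,j,q)&=(i,j,\beta^{i}q).
\end{align*}
Let $\pi\colon F\to\Sym(\Omega)$ send $x$ to $X$ and $y$ to $Y$, and put
$$
u=(1,0,o),\qquad v=(1,1,o).
$$

\begin{lemma}\label{L:read}
For every $\sigma\in\Phi$ we have $\pi(\sigma(y))\,u=(1,1,\sigma o)$.
\end{lemma}

\begin{proof}
Clearly $A$ commutes with $X$. Since $X^2A(i,j,q)=(i,j,\alpha^{1-j}q)$, both $AY$ and $YX^2A$ send $(i,0,q)$ to $(i,1,\alpha q)$, and both send $(i,1,q)$ to $Y(i,1,q)$. Thus
$$
AXA^{-1}=X,\qquad AYA^{-1}=YX^2.
$$
The definitions are symmetric in the first two coordinates, so also
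$$
BXB^{-1}=XY^2,\qquad BYB^{-1}=Y.
$$
Write $\sigma$ as a word in $\alpha,\beta$, and let $S$ be the same word in $A,B$. The four identities give $\pi(\sigma(f))=S\pi(f)S^{-1}$ for all $f\in F$. Now $A$ and $B$ fix $u$, and on the points $(1,1,q)$ they act through $\alpha$ and $\beta$. Therefore
$$
\pi(\sigma(y))\,u=SYS^{-1}u=SYu=Sv=(1,1,\sigma o).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Define $\rho\colon F\to W(\Omega)$ by
$$
\rho(x)=D_uX,\qquad\rho(y)=Y,
$$
so that $\overline{\rho(f)}=\pi(f)$ for all $f$. As $\beta o=o$, the permutation $Y$ interchanges $u$ and $v$. It also interchanges $(0,0,o)$ and $(0,1,o)$, which $X$ carries to $u$ and $v$. Hence $\pi(c)=(XYX^{-1})Y^{-1}$ fixes $u$ and $v$. From
$$
\rho(c)=D_uXYX^{-1}D_uY^{-1}=D_u\,\pi(c)\,D_v
$$
we now see that $\Neg(\rho(c))=\{u,v\}$.

Suppose that $\sigma\in\Phi$ and $M\in W(\Omega)$ satisfy $\rho(\sigma(f))=M\rho(f)M^{-1}$ for all $f\in F$. Since $\sigma(c)=c$, the matrix $M$ commutes with $\rho(c)$, and by (\ref{E:neg}) the permutation $\overline M$ preserves $\{u,v\}$. Consequently $\pi(\sigma(y))=\overline M\,Y\,\overline M^{\,-1}$ interchanges $u$ and $v$. By Lemma~\ref{L:read}, this forces $\sigma o=o$, that is, $\sigma\in H$.
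\end{proof}

The Main Theorem and the Corollary are now proved.

\section{Explicit construction}\label{S:E}

Put $\Aut' F=\Int F\cdot\Phi$. For a subgroup $N$ as in the next theorem, \cite[Theorem 5.1]{BER} produces a subgroup $K$ whose index is bounded by a double exponential in $n$. In \cite[\S2]{BL} the bound is lowered to $144\,n^4p^{36n^4+1}$, where $p$ is any prime not dividing $6n$. Proposition~\ref{P:main} gives an exponent that is linear in $n$. Here we use one more classical fact, namely that $a$ and $b$ generate a free group of rank two \cite{Sa}. It implies that $\Phi$ is free on $\alpha,\beta$.

\begin{thm}\label{T:E}
Let $N$ be a normal subgroup of finite index in $\Gamma$ with $\Int F\subset N\subset\Aut' F$, and let $n=[\Aut' F:N]$. There is an explicit normal subgroup $K\subset F$ of index dividing $n^{12}\,2^{8n+4}$ for which $\Gamma[K]\subset N$.
\end{thm}

\begin{proof}
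Let $H_2$ be the kernel of the homomorphism $\Phi\to\Z/n\Z$ given by $\alpha\mapsto0$, $\beta\mapsto1$. Put $N_0=N\cap H_2$ and $H_1=N_0\la\beta\ra$. The order of $\Phi/N_0$ divides $n^2$, and $\beta$ has order $n$ in this group. Hence $[\Phi:H_1]\leqslant n$ and $H_1\cap H_2=N_0$.

Let $\rho_1$ be the homomorphism constructed in \S\ref{S:P} for $H_1$. Interchanging $x$ and $y$ interchanges $\alpha$ and $\beta$, so the construction applies equally to $H_2$, which contains $\alpha$. Call the result $\rho_2$, and set
$$
K=\Ker\rho_1\cap\Ker\rho_2\cap F^4[F,F].
$$
By Lemma~\ref{L:S}, any $\tau\in\Gamma[K]$ has the form $\Int f\cdot\sigma$ with $f\in F$ and $\sigma\in\Phi$. For $k=1,2$ we have $\rho_k\circ\tau=\rho_k$, so $\rho_k\circ\sigma$ is conjugate to $\rho_k$, and $\sigma\in H_k$. Thus $\sigma\in N_0$ and $\tau\in N$.

To bound the index, note that under $\pi$ an element of $F^4[F,F]$ preserves each of the four sets $\{(i,j)\}\times Q$ and acts on it through an element of $\Phi$. The permutation group induced by $\Phi$ on $Q$ has order dividing $n^2$ for $H_1$, and order $n$ for $H_2$. So the images of $F^4[F,F]$ under $\rho_1$ and $\rho_2$ have orders dividing $n^82^{4n}$ and $n^42^{4n}$, respectively. Finally, $F^4[F,F]$ has index $16$ in $F$.
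\end{proof}

\section{Topological connection}\label{S:T}

We end by indicating how the formulas of \S\ref{S:P} relate to the earlier proofs. The subgroup $F^2[F,F]$ acts on the points $(1,1,q)$ through the homomorphism to $\Phi$ given by
$$
x^2\mapsto\alpha^{-1},\quad y^2\mapsto\beta^{-1},\quad c\mapsto1,\quad
xyxy^{-1}\mapsto\alpha,\quad xy^2x^{-1}\mapsto\beta .
$$
Up to inverting the generators $\alpha$ and $\beta$, this is the homomorphism used in \cite[\S2]{BL}, and $\pi$ is the permutation representation induced from it.

The pair $(X,Y)$ describes a surface tiled by squares, with one square for each point of $\Omega$ and one vertex for each cycle of $\pi(c)$. Every element of $\Phi$ preserves this surface, since its effect on $\pi$ is conjugation by a permutation $S$. The surface alone therefore does not detect $H$. Changing one sign amounts to passing to the double cover obtained by cutting along one edge and regluing two copies crosswise. The ends of that edge are the vertices corresponding to $u$ and $v$. The first is fixed by every $S$, because $\beta\in H$, while the second is moved in the same way as the coset $o\in\Phi/H$. This moving branch point is the counterpart of the marked preimage of the fourth puncture in \cite{DDH} and \cite{EM}.

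\end{document}
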